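# Molecular predissociation at a level crossing in arbitrary dimension: the decay law and the resonance widths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-channel Schrödinger operator of molecular predissociation when the electronic levels cross in the classically allowed region. Lifetimes and resonance widths in this regime were known only for one nuclear degree of freedom. In every dimension $n\ge2$, under a generic non-interference condition, we show that one explicit effective Hamiltonian governs both the resonances and the evolution over the whole lifetime. Its imaginary part is the time average of the Landau–Zener transition rate. We deduce a sum rule for the widths and two-sided bounds on the survival probability, and we obtain the exact decay law for ergodic, integrable and KAM motion. In the ergodic case almost every state decays exponentially at the rate predicted by statistical rate theory, and almost every resonance has that width.

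## 1. Introduction and results

Predissociation is modelled by the operator
$$
H=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j(x),
$$
on $L^2(\mathbb R^n)\oplus L^2(\mathbb R^n)$, where $V_1$ is confining and $V_2$ is dissociative. The basic problem is to determine how fast the bound states of $P_1$ decay under $e^{-itH/h}$.

**Previous results.** When a barrier separates the well from the dissociative region, the widths are exponentially small [Kl, GM, MS]. Briet and Martinez [BM1] expanded the survival amplitude in that case, assuming a spectral gap much larger than $h^2$.

When the classical motion reaches the crossing, the known results on widths and decay concern $n=1$:

- Fujiié, Martinez and Watanabe computed the widths at the crossing energy [FMW1] and above it [FMW2].
- Tangential crossings are treated in [AFH, HLT].
- The survival amplitude at the crossing energy is treated in [BM2].

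In higher dimension, transversal passages through a crossing are understood on bounded time intervals [Ha, FLR]. Chemists compute the rate by averaging the Landau–Zener probability over the energy shell. This is the nonadiabatic RRKM, or statistical, theory [LL, Hv]. To my knowledge, neither that formula nor any other asymptotic formula for the lifetimes at a classically allowed crossing had been proved for $n\ge2$.

There are three obstacles. The lifetime is of order $1/h$, far beyond the Ehrenfest time. The mean level spacing $h^n$ is no larger than the width $h^2$, so the resonances are not isolated. Finally, some trajectories are always tangent to the crossing, and there the Landau–Zener probability is singular.

### Assumptions

Put $p_j=\xi^2+V_j$, let $\phi_j^t$ be its Hamiltonian flow, and set $U_j(t)=e^{-itP_j/h}$. Define
$$
d=V_2-V_1,\quad \Gamma=\{d=0\},\quad \Sigma=\Gamma\times\mathbb R^n,\quad b=H_{p_1}d=2\xi\cdot\nabla d,\quad \Sigma^\circ=\Sigma\cap\{b\ne0\}.
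$$
Fix a compact energy interval $I$. For $J\subset I$ write $\Omega_J=p_1^{-1}(J)$.

**(A1)** The $V_j$ are real and bounded with all derivatives. The potential $V_2$ extends holomorphically to a region $\{|\operatorname{Re}x|>R_0,\ |\operatorname{Im}x|<c|\operatorname{Re}x|\}$, where $V_2=V_\infty+O(|x|^{-c})$. We have $V_\infty<\min I$ and $\max I<\liminf_{|x|\to\infty}V_1$. The coupling $W$ is a first-order semiclassical differential operator with $C_c^\infty$ coefficients and principal symbol $w$.

**(A2)** The energies in $I$ are non-trapping for $p_2$.

**(A3)** $\nabla d\neq0$ on $\Gamma$, and at each point of $\Sigma\cap\Omega_I$ some derivative $H_{p_1}^md$ is non-zero.

An *excursion* of a point $\rho$ is a pair $(t,s)\in\mathbb R\times(0,\infty)$ such that $\phi_1^t\rho$ and $\phi_2^s\phi_1^t\rho$ both lie in $\Sigma^\circ$. It describes a hop to the second level at time $t$ and a hop back at time $t+s$. Its *outcome* is $\phi_1^{-t-s}\phi_2^s\phi_1^t\rho$.

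**(A4)** (Non-interference.) For almost every $\rho\in\Omega_I$, excursions with different values of $t$ have different outcomes.

Theorem 5 shows that (A4) is generic for $n\ge2$. It fails for $n=1$, and the widths in [FMW2] indeed contain an oscillating interference factor.

### The rate

Let $0\le\theta\in C_c^\infty(\mathbb R)$ have integral $1$. By Lemma 4.1 below, the distribution
$$
\sigma_\theta=\int\theta(t)\,\Big(\frac{|w|^2}{d-i0}\Big)\circ\phi_1^t\,dt
$$
is a locally integrable function. By the ergodic theorem,
$$
\sigma=\lim_{T\to\infty}\frac1T\int_0^T\sigma_\theta\circ\phi_1^t\,dt
$$
exists almost everywhere and in $L^1(\Omega_I)$. It is independent of $\theta$, since $\theta$ and $\theta*\theta'$ give the same limit. We extend $\sigma$ by zero outside $\Omega_I$.

The set $\Sigma\setminus\Sigma^\circ$ is null in $\Sigma$. Hence, almost everywhere in $\Omega_I$,
$$
k(\rho):=2\operatorname{Im}\sigma(\rho)=\lim_{T\to\infty}\frac1T\sum_{0<t<T,\ \phi_1^t\rho\in\Sigma}\frac{2\pi|w|^2}{|b|}(\phi_1^t\rho).
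$$
Thus $hk$ is the Landau–Zener probability accumulated per unit time. The average of $k$ over the energy shell is, for almost every $E$, the statistical rate
$$
k_*(E)=\frac{2\pi\int|w|^2\,\delta(p_1-E)\,\delta(p_2-E)\,d\rho}{\int\delta(p_1-E)\,d\rho}.
$$

### Results

We use the normalized trace $\operatorname{Tr}=(2\pi h)^n\operatorname{tr}$ and the norms $\|A\|_p=(\operatorname{Tr}|A|^p)^{1/p}$. Let $\operatorname{Op}^+$ be the anti-Wick quantization and $\pi_j$ the projection onto channel $j$. Set
$$
S(t)=\pi_1e^{-itH/h}\pi_1^*,\qquad H_{\rm eff}=P_1-h^2\operatorname{Op}^+(\sigma).
$$
Since $k\ge0$, the operator $e^{-itH_{\rm eff}/h}$ is a contraction for $t\ge0$.

Fix a compact interval $J$ in the interior of $I$ with $\operatorname{vol}\Omega_J>0$. We use the following notation.

- $\Pi_J=1_J(P_1)$, and $N\sim(2\pi h)^{-n}\operatorname{vol}\Omega_J$ is its rank.
- $u_j$ are orthonormal eigenfunctions of $P_1$, with eigenvalues $\lambda_j$.
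- $\mathbb E$ is the average over $\Omega_J$.
- $\mathcal Z_J$ is the set of resonances of $H$ in $J+i[-h,0]$, with multiplicity.

Theorems 1–4 assume (A1)–(A4). All limits are as $h\to0$.

**Theorem 1 (effective Hamiltonian).**

(a) For every $\tau_0>0$,
$$\sup_{0\le t\le\tau_0/h}\big\|(S(t)-e^{-itH_{\rm eff}/h})\Pi_J\big\|_1\to0 .$$

(b) We have $\#\mathcal Z_J=N+o(N)$. There are a matrix $B$ whose eigenvalues are exactly $\mathcal Z_J$, and an isometry $\Theta:\mathbb C^{\#\mathcal Z_J}\to L^2$, such that
$$\|\Theta\Theta^*-\Pi_J\|_1\to0,\qquad \|H_{\rm eff}\Theta-\Theta B\|_1=o(h^2).$$

**Theorem 2 (general dynamics in the well).**

(a) The survival probability $\mathcal P_h(\tau)=N^{-1}\sum_{\lambda_j\in J}\|S(\tau/h)u_j\|^2$ satisfies, for each $\tau\ge0$,
$$\mathbb E\,e^{-\tau k_*(p_1)}\le\liminf\mathcal P_h(\tau)\le\limsup\mathcal P_h(\tau)\le\mathbb E\,e^{-\tau k}.$$

(b) The scaled widths $\gamma(z)=-2h^{-2}\operatorname{Im}z$ satisfy
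$$
(2\pi h)^n\sum_{z\in\mathcal Z_J}\gamma(z)\to2\pi\int_{\Omega_J}|w|^2\,\delta(V_2-V_1)\,d\rho .
$$
Moreover, $\limsup N^{-1}\sum_{z\in\mathcal Z_J} G(\gamma(z))\le\mathbb E\,G(k)$ for every convex Lipschitz function $G$.

Call a compact invariant set $\mathcal K\subset\Omega_J$ *regular* if it has a bounded open neighbourhood $O$ and there is a smooth map $\mathcal I$ into some $\mathbb R^m$, defined near $\overline O$, with these properties:

- With $\mathcal C=\mathcal I(\mathcal K)$, we have $\mathcal K=\overline O\cap\mathcal I^{-1}(\mathcal C)$.
- $H_{p_1}\mathcal I=O(\operatorname{dist}(\mathcal I,\mathcal C)^\infty)$ on $O$.
- Every invariant measurable function on $\mathcal K$ is almost everywhere a function of $\mathcal I$.

If almost every energy shell is ergodic, then $\Omega_J$ is regular with $\mathcal I=p_1$. Compact families of Liouville tori, almost all non-resonant, are regular. So are families of KAM tori, by [Pö].

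**Theorem 3 (exact decay law).** If $\mathcal K$ is regular, then uniformly for $0\le t\le\tau_0/h$,
$$\big\|S(t)\operatorname{Op}^+(1_{\mathcal K})-U_1(t)\operatorname{Op}^+(1_{\mathcal K}e^{iht\sigma})\big\|_1\to0 .$$
In particular, for every initial density $\varrho\in L^1(\mathcal K)$,
$$\operatorname{Tr}\big(S(\tau/h)\operatorname{Op}^+(\varrho)S(\tau/h)^*\big)\to\int\varrho\,e^{-\tau k}\,d\rho .$$

**Theorem 4 (individual states and resonances).** Assume one of the following.

(i) The flow $\phi_1^t$ is ergodic on almost every energy shell in $\Omega_I$.

(ii) $n=2$, smooth first integrals are dense among the invariant functions in $L^1(\Omega_I)$, and the eigenvalues of $P_1$ in $I$ are simple with gaps at least $ch^2$.

Put $\sigma_j=\langle\operatorname{Op}^+(\sigma)u_j,u_j\rangle$ and $\mu_j=\lambda_j-h^2\sigma_j$. Then
$$
\frac1N\sum_{\lambda_j\in J}\ \sup_{0\le t\le\tau_0/h}\big|\langle S(t)u_j,u_j\rangle-e^{-it\mu_j/h}\big|\to0 .
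$$
If $k>0$ almost everywhere on $\Omega_J$, the supremum may be taken over all $t\ge0$.

After discarding $o(N)$ eigenvalues and $o(N)$ resonances, there is a bijection $\lambda_j\mapsto z_j$ from the eigenvalues in $J$ to $\mathcal Z_J$ such that, uniformly in $j$,
$$z_j=\lambda_j-h^2\sigma_j+o(h^2).$$

In case (i), $\sigma=\sigma_*(p_1)$, where $\sigma_*(E)$ is the Liouville average of $|w|^2/(d-i0)$. If $J$ contains no critical value of $V_1$ or of $V_1|_\Gamma$, then $\sigma_*$ is continuous, and the proof allows $\sigma_*(\lambda_j)$ in place of $\sigma_j$. Almost every resonance then satisfies
$$-2\operatorname{Im}z_j=h^2k_*(\lambda_j)+o(h^2).$$
This is the statistical rate formula.

**Theorem 5 (genericity).** Let $n\ge2$. Assume (A1)–(A3), and assume that the periodic points of $\phi_1^t$ form a null subset of $\Omega_I$. Then there are $q_i\in C_c^\infty(\mathbb R^n\setminus\Gamma)$, supported in a fixed ball, such that $V_2+\sum\omega_iq_i$ satisfies (A1)–(A4) for almost every $\omega\in[-1,1]^{\mathbb N}$. These perturbations can be taken arbitrarily small in $C^\infty$, and they do not change $k$.

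**Example.** Let $V_1=\sum\nu_i^2x_i^2$ where this sum is at most $2$, and $V_1>2$ elsewhere, with rationally independent $\nu_i$. Take $V_2=(1+|x|^2)^{-1}$ and $I\subset(0,1)$.

The potential $V_2$ is repulsive, and $d$ decreases radially at $\Gamma$. By analyticity, a trajectory with contact of infinite order would stay in $\Gamma$, whereas every trajectory comes arbitrarily close to $x=0$. So (A1)–(A3) hold, and $\Omega_J$ is regular. Theorems 1–3 therefore apply, in every dimension $n\ge2$, to almost every perturbation in Theorem 5. For $n=2$ and $\nu_1/\nu_2=\sqrt2$, so does Theorem 4(ii).

**Scope.** The results concern all but a vanishing proportion of states and give no rate of convergence. Ergodicity in Theorem 4(i) is a hypothesis, as it is in statistical rate theory. Outside the cases of Theorem 4, we determine the mean of the widths and bound their distribution, but we do not identify it.

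**Method.** The proof is a weak coupling limit in the spirit of Davies [Da], although the coupling $W$ in $H/h$ is not small in norm. Time averaging is used as in quantum ergodicity [HMR] and in Sjöstrand's work on damped waves [Sj]. Assumption (A4) is analogous to the asymmetry condition of Toth and Zelditch [ToZ]. Section 7 uses the semiclassical maximum principle of Tang and Zworski [TaZ]. We work in trace norm because the singularity at tangency is integrable.

## 2. Preliminaries

We use the standard semiclassical calculus [DS, Zw], with Weyl quantization $\operatorname{Op}$. The symbols $O_1$ and $o_1$ refer to $\|\cdot\|_1$, while $O$ and $o$ refer to the operator norm. For operators of rank $O(h^{-n})$ we have $\|\cdot\|_1\le C\|\cdot\|_2\le C'\|\cdot\|$.

The letter $M$ denotes large constants, and $|a|_M$ is the $C^M$ norm. Each remainder estimate of the calculus involves only finitely many derivatives of the symbols. Fix $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

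**Anti-Wick quantization.** With normalized coherent states $\Phi_\rho$,
$$\operatorname{Op}^+(a)=(2\pi h)^{-n}\int a(\rho)\,|\Phi_\rho\rangle\langle\Phi_\rho|\,d\rho .$$
This map preserves positivity, and it satisfies $\|\operatorname{Op}^+(a)\|\le\|a\|_{L^\infty}$ and $\|\operatorname{Op}^+(a)\|_1\le\|a\|_{L^1}$. On $C_c^\infty$ it differs from $\operatorname{Op}$ by $O(h)$ in both norms.

The level sets of $p_1$ are null. Density of $C_c^\infty$ and the functional calculus therefore give, for $a\in L^1$ and $c\in L^1\cap L^\infty$,
$$
\begin{gathered}
\operatorname{Op}^+(a)\operatorname{Op}^+(c)=\operatorname{Op}^+(ac)+o_1(1),\qquad \Pi_J=\operatorname{Op}^+(1_{\Omega_J})+o_1(1),\\
\operatorname{Op}^+(a)\Pi_J=\operatorname{Op}^+(a1_{\Omega_J})+o_1(1).
\end{gathered}\tag{2.1}
$$
If $G$ is Lipschitz and $G(0)=0$, then $A\mapsto\operatorname{Tr}G(A)$ is Lipschitz for $\|\cdot\|_1$ on self-adjoint operators, by Lidskii's inequality. Approximating first $a$ and then $G$ gives
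$$\operatorname{Tr}G(\operatorname{Op}^+(a))\to\int G(a)\,d\rho\qquad\text{for real }a\in L^1.\tag{2.2}$$

**Non-trapping estimates.** Let $\tilde P_2$ be the complex distortion of $P_2$, performed far outside the support of $W$, with angle a large multiple of $h\log(1/h)$. Let $\tilde H$ be $H$ with $P_2$ replaced by $\tilde P_2$. The resonances we consider are the eigenvalues of $\tilde H$. We use two known consequences of (A1) and (A2); see [Ma, NSZ, SZ].

**(N1)** For each $C$, the resolvent $\tilde R(z)=(\tilde P_2-z)^{-1}$ is holomorphic and $O(h^{-M})$ on $I+i[-Ch,Ch]$. For $\operatorname{Im}z>0$, we have $W\tilde R(z)W^*=W(P_2-z)^{-1}W^*$.

**(N2)** For $g\in C_c^\infty(\operatorname{int}I)$ and $\chi_1\in C_c^\infty(\mathbb R^n)$, there is $L$ such that $\chi_1U_2(t)g(P_2)\chi_1=O((h/t)^\infty)$ for $t\ge L$.

By ellipticity, both bounds also hold from $H_h^{-1}$ to $H_h^1$.

## 3. Transition amplitudes

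Let $A=\operatorname{Op}(a)$, with $a$ supported in a fixed compact set. Put
$$V_A(t)=U_2(-t)AU_1(t),\qquad X_A(\omega)=\int_\omega V_A(t)\,dt,$$
where $\omega$ is an interval of bounded length. The norms of $X_A(\omega)$ are unchanged when $\omega$ is translated.

**Lemma 3.1.**

(a) If $|\omega|\le\ell$ and $h\le\ell\le C$, then
$$\|X_A(\omega)\|_2\le C\sqrt{h\ell}\;\nu_\ell(a),\qquad \nu_\ell(a):=\|a\|_{L^2(\Sigma)}+(h/\ell)^{1/4}|a|_M .$$

(b) If $\Sigma\cap\operatorname{supp}a\subset\Omega_I$, then $X_A(\omega)=O(h^\alpha)$ for some $\alpha\in(0,1)$.

(c) If $\Sigma\cap\operatorname{supp}a\subset\Sigma^\circ$ and $\theta\in C_c^\infty(\mathbb R)$, then $h^{-1/2}\int\theta(t)V_A(t)\,dt$ is uniformly bounded. Its wavefront relation is contained in
$$\{(\phi_2^{-t}\phi_1^t\rho,\ \rho):\ t\in\operatorname{supp}\theta,\ \phi_1^t\rho\in\Sigma\cap\operatorname{supp}a\}.$$

*Proof.* By subdivision and translation, we may assume that $\omega$ and $\operatorname{supp}\theta$ lie in a small fixed neighbourhood of $0$.

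If $a=d\cdot a'$, then $A=P_2A'-A'P_1+O(h|a'|_M)$ with $A'=\operatorname{Op}(a')$. Integrating the derivative of $V_{A'}$ gives
$$\|X_A(\omega)\|+\|X_A(\omega)\|_2\le Ch|a'|_M.\tag{3.1}$$
So in (a) we may assume that $\nabla d\ne0$ on a fixed compact set containing $\operatorname{supp}a$.

For small $s$, the WKB solution of $hD_sV_A=P_2V_A-V_AP_1$ is
$$V_A(s)e^{ix\cdot\eta/h}=e^{i\varphi(s,x,\eta)/h}q(s,x,\eta;h),$$
modulo $O(h^\infty)$ in Hilbert–Schmidt norm. The amplitude $q$ has compact support, and $q|_{s=0}=a+O(h)$. The phase solves $\partial_s\varphi=p_2(x,\partial_x\varphi)-p_1(\partial_\eta\varphi,\eta)$, so
$$\varphi=x\cdot\eta+s\,d(x)+\tfrac12s^2b(x,\eta)+O(s^3).\tag{3.2}$$

(a) The case $|\omega|\le h$ is trivial. The bound increases with $\ell$, so we may take $|\omega|=\ell$. Then $\|X_A(\omega)\|_2^2=\int(\ell-|s|)_+\,c(s)\,ds$, where
$$c(s)=\operatorname{Tr}(A^*V_A(s))=\iint e^{i(\varphi-x\cdot\eta)/h}\,q(s)\,\overline{q(0)}\,dx\,d\eta+O(h^\infty).$$
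Integration by parts in $x$ gives $|c(hu)|\le C\langle u\rangle^{-4}|a|_M^2$. Together with (3.2), this yields
$$\Big|c(hu)-\int e^{iud}|a|^2d\rho\Big|\le C\min\big(h\langle u\rangle^2,\langle u\rangle^{-4}\big)|a|_M^2 .$$
Integrating in $u$, we obtain
$$\|X_A(\omega)\|_2^2=h\ell\Big(2\pi\int|a|^2\delta(d)\,d\rho+O(h/\ell+h^{1/2})\,|a|_M^2\Big),$$
which implies (a).

(b) Split $a=a_r+(a-a_r)$ with $a_r=a\chi(d/r)$. By (3.1), the second part contributes $O(hr^{-M})$. For the first part, Cauchy–Schwarz and Egorov's theorem give
$$\|X_{\operatorname{Op}(a_r)}(\omega)\|^2\le C\sup_\rho\int_\omega|a_r(\phi_1^t\rho)|^2\,dt+Chr^{-M}.$$
By (A3) and compactness, $\sum_{j=1}^m|H_{p_1}^jd|\ge c>0$ near $\Sigma\cap\Omega_I$ for some $m$. The one-dimensional sublevel set estimate then bounds the supremum by $Cr^{1/m}$. Take $r$ to be a small power of $h$.

(c) Away from $\Sigma$, the $s$-integral is non-stationary. Near a point of $\Sigma^\circ$, (3.2) gives $\partial_s^2\varphi\ne0$. Stationary phase in $s$ then produces $h^{1/2}$ times an oscillatory integral operator whose phase has mixed Hessian
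$$\varphi_{x\eta}-\varphi_{xs}\varphi_{s\eta}/\varphi_{ss}=\mathrm{Id}+O(s).$$
This is a Fourier integral operator of order zero associated with a canonical graph, and hence it is bounded. The critical point equation says that $d=0$ at the intermediate point $\phi_1^s\rho$, which gives the wavefront relation. ∎

## 4. The golden rule

We write $\langle c\rangle_\theta=\int\theta(t)\,c\circ\phi_1^t\,dt$ for functions and $\langle K\rangle_\theta=\int\theta(t)U_1(-t)KU_1(t)\,dt$ for operators.

To isolate the tangential points we use the decomposition
$$
\begin{gathered}
c=c\,\chi(b/\delta)+b\,c_\delta,\\
\|c\,\chi(b/\delta)\|_{L^2(\Sigma)}\le C\delta^{1/2},\qquad |c_\delta|_j\le C_j\delta^{-j-1}.
\end{gathered}\tag{4.1}
$$
Here $c\in C_c^\infty$. The first bound holds because $b$ is a non-zero linear function of $\xi$ for $x$ near $\Gamma$.

Put $m_r(y)=i\int_0^\infty\chi(ru)e^{-iuy}\,du$. As $r\to0$, it converges to $(y-i0)^{-1}$ in distributions, and locally uniformly away from $0$.

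**Lemma 4.1.** For $c\in C_c^\infty(\mathbb R^{2n})$ and $\theta\in C_c^\infty(\mathbb R)$, the functions $\langle c\,m_r(d)\rangle_\theta$ converge in $L^1$ as $r\to0$.

*Proof.* We have $r\partial_rm_r(y)=r^{-1}\Xi'(y/r)$, where $\Xi(y)=-\int_0^\infty\chi'(u)e^{-iuy}du$ is a Schwartz function. Insert (4.1) into $\langle c\,r^{-1}\Xi'(d/r)\rangle_\theta$.

The first part has $L^1$ norm $O(\delta+r)$. The second part equals $\langle c_\delta H_{p_1}(\Xi(d/r))\rangle_\theta$. After integration by parts in $t$, its norm is $O(r\delta^{-2})$. Taking $\delta=r^{1/3}$, we see that the $r$-derivative has norm $O(r^{-2/3})$, which is integrable at $0$. ∎

Fix a compact interval $J'\subset\operatorname{int}I$ with $J\subset\operatorname{int}J'$. Choose $f,g\in C_c^\infty(\operatorname{int}I;[0,1])$ with $f=1$ near $J'$ and $g=1$ near $\operatorname{supp}f$. From now on,
$$A=g(P_2)W^*,\qquad a=g(p_2)\bar w .$$
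Modulo a negligible operator, $A$ has a compactly supported symbol with principal part $a$, and Lemma 3.1(a),(b) applies to it. By (N2), we can fix a large power of two $L$ such that
$$A^*U_2(s)A=O((h/s)^\infty)\qquad(s\ge L).\tag{4.2}$$

Define $e_s$, $\kappa$ and $K_0$ by
$$
\begin{gathered}
f(\lambda)\frac{1-g(y)^2}{y-\lambda}=\int e^{is\lambda}e_s(y)\,ds,\\
\kappa(s)=We_s(P_2)W^*,\qquad K_0=\int\kappa(s)e^{isP_1}\,ds .
\end{gathered}
$$
The $\kappa(s)$ are bounded pseudodifferential operators with seminorms $O(\langle s\rangle^{-\infty})$, and $K_0=K_0\,g(P_1)$. Hence $K_0$ has rank $O(h^{-n})$. The functional calculus for $e^{isP_1}g(P_1)$, whose remainders grow polynomially in $s$, gives
$$K_0=\operatorname{Op}\big(f(p_1)|w|^2(1-g(p_2)^2)/d\big)+O(h).\tag{4.3}$$

Finally, set
$$K[\beta]=\frac ih\int_0^\infty\beta(s)\,U_1(-s)A^*U_2(s)A\,ds,\qquad K=K_0+K[1_{[0,L]}].$$
Fix $0\le\theta_0\in C_c^\infty((0,1))$ with integral $1$, and put $\theta_T=\theta_0*T^{-1}1_{[0,T]}$.

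**Proposition 4.2.**

(a) If $\theta$ is a $C^2$ function on a compact interval, extended by zero, then $\|\langle K\rangle_\theta\|_1\le C_\theta\log(1/h)$.

(b) $\displaystyle\lim_{T\to\infty}\limsup_{h\to0}\big\|(\langle K\rangle_{\theta_T}-\operatorname{Op}^+(\sigma))\Pi_{J'}\big\|_1=0$.

*Proof.* By (4.2), we may replace $1_{[0,L]}$ by $\chi(s/L)$. Put $\beta(s)=\chi(s)-\chi(2s)$ and $K_\ell=K[\beta(\cdot/\ell)]$. For any power of two $\ell_0<L$,
$$K=K_0+K[\chi(\cdot/\ell_0)]+\sum_{\ell_0<\ell\le L}K_\ell+O_1(h^\infty),\tag{4.4}$$
where $\ell$ runs over powers of two.

**Step 1: a bilinear bound.** For $A_j=\operatorname{Op}(a_j)$ as in Section 3, define
$$Q_\ell(A_1,A_2)=\frac ih\iint_{s>0}\theta(t)\beta(s/\ell)\,V_{A_1}(t+s)^*V_{A_2}(t)\,ds\,dt .$$
Then $\langle K_\ell\rangle_\theta=Q_\ell(A,A)$. In this definition we allow any $\theta$ as in (a) and any $C^2$ function $\beta$ supported in $[1/2,2]$.

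In the variables $(t,t+s)$, cover the support of the weight by $O(1/\ell)$ disjoint rectangles with sides at most $\ell$. On each rectangle, the fundamental theorem of calculus in both variables writes the weight as a superposition of indicators of subrectangles. The total mass of this superposition is at most $C\|\theta\|_{C^2}\|\beta\|_{C^2}$. Each indicator produces a product $X_{A_1}^*X_{A_2}$. Lemma 3.1(a) and Hölder's inequality give
$$\|Q_\ell(A_1,A_2)\|_1\le C\|\theta\|_{C^2}\|\beta\|_{C^2}\,\nu_\ell(a_1)\,\nu_\ell(a_2)\qquad(h\le\ell\le L).\tag{4.5}$$

Take $\ell_0\in[h,2h)$ in (4.4). The first two terms are $O_1(1)$, and (4.5) bounds each of the others. This proves (a).

For (b), take $\ell_0\in[h^{3/4},2h^{3/4})$.

**Step 2: the shortest times give $\sigma$.** We have $[d,U_1(s)]=O(s)$ from $H_h^1$ to $L^2$. Differentiating $U_2(-s)U_1(s)e^{-isd/h}A$ therefore gives
$$U_1(-s)U_2(s)A=e^{-isd/h}A+O(s^2/h).$$
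Also $U_1(-s)A^*U_1(s)=A^*+O(s)$. With $r=h/\ell_0\asymp h^{1/4}$, it follows that
$$K[\chi(\cdot/\ell_0)]=A^*m_r(d)A+O(h^{1/4}).$$

The derivatives of $m_r(d)$ of order $j$ are $O(r^{-1-j})$. The calculus and Egorov's theorem in the class $S_{1/4}$ give, for fixed $T$,
$$\langle A^*m_r(d)A\rangle_{\theta_T}=\operatorname{Op}^+\big(\langle|a|^2m_r(d)\rangle_{\theta_T}\big)+O(hr^{-3}).$$
The error tends to zero. Near $\Omega_{J'}$, the symbol in (4.3) and $|a|^2/(d-i0)$ add up to $|w|^2/(d-i0)$. Lemma 4.1 and (2.1) thus give
$$\big\langle K_0+K[\chi(\cdot/\ell_0)]\big\rangle_{\theta_T}\Pi_{J'}=\operatorname{Op}^+(\sigma_{\theta_T}1_{\Omega_{J'}})+o_1(1).$$
As $T\to\infty$, $\sigma_{\theta_T}\to\sigma$ in $L^1(\Omega_I)$.

**Step 3: the remaining scales are summable.** We claim that there is $\epsilon_0>0$ such that, uniformly in $T$ and $h$,
$$\|\langle K_\ell\rangle_{\theta_T}\|_1\le C\ell^{\epsilon_0}\qquad(\ell_0<\ell\le L).\tag{4.6}$$
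Averaging does not increase the norm, so we may take $\theta=\theta_0$. By (4.5), we may assume $\ell\le1$.

Let $D_j=(\frac ih\operatorname{ad}_{P_2})^jd$. These are semiclassical differential operators, and $D_1=\operatorname{Op}(b)$. We have
$$[P_1,U_2(s)]=-U_2(s)\big(U_2(-s)\,d\,U_2(s)-d\big).$$
Taylor's formula then gives
$$
\begin{aligned}
U_2(s)D_1={}&-\frac1s[P_1,U_2(s)]\\
&-U_2(s)\Big(\frac s2D_2+\frac{s^2}6D_3+\int_0^{2\ell}\frac{(s-u)_+^3}{6s}\,U_2(-u)D_4U_2(u)\,du\Big).
\end{aligned}
$$
Insert this into $Q_\ell(A,D_1A_2)$. By Egorov's theorem and (4.5), the second line contributes $O_1(\ell|a_2|_M)$. For the first line, write
$$A^*[P_1,U_2]A_2=[P_1,A^*U_2A_2]-[P_1,A^*]U_2A_2-A^*U_2[P_1,A_2].$$
After conjugation by $U_1(t)$, the first commutator becomes $hD_t$, which we move onto $\theta_0$. The other two terms gain a factor $h$ from the calculus. Applying (4.5) again, we get
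$$\|Q_\ell(A,D_1A_2)\|_1\le C(\ell+h/\ell)\,|a_2|_M .$$

Now apply (4.1) to the symbol of the second factor in $Q_\ell(A,A)$. Since $h/\ell\le\ell^{1/3}$, we obtain
$$\|Q_\ell(A,A)\|_1\le C\big(\delta^{1/2}+\delta^{-M}\ell^{1/12}\big).$$
Taking $\delta$ to be a small power of $\ell$ proves (4.6).

**Step 4: each fixed scale averages to zero.** Fix $\ell$, and put
$$A_\delta=\operatorname{Op}\big(a(1-\chi(b/\delta))\big),\qquad Q=Q_\ell(A_\delta,A_\delta),$$
with $\theta=\theta_0$. By (4.5),
$$\limsup_{h\to0}\|\langle K_\ell\rangle_{\theta_0}-Q\|_1\le C\delta^{1/2}.$$

Use a partition of unity and Fourier series to expand $\theta_0(t)\beta((t'-t)/\ell)$, for $t'>t$, into a rapidly convergent sum of smooth product functions supported in $\{0<t<1,\ t'>t\}$. Lemma 3.1(c) shows that $Q=O(1)$. It also shows that the wavefront set of $Q\Phi_\rho$ consists of outcomes of excursions of $\rho$ with $0\le t\le1$. For $Q^u=U_1(-u)QU_1(u)$, the same holds with $u\le t\le u+1$.

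If $|u|>1$, these two sets are disjoint for almost every $\rho\in\Omega_I$, by (A4). Dominated convergence gives
$$\operatorname{Tr}\big(f(P_1)Q^*Q^uf(P_1)\big)=\int\langle Q^uf(P_1)\Phi_\rho,\,Qf(P_1)\Phi_\rho\rangle\,d\rho\to0 ,$$
since the integral outside $\Omega_I$ is negligible. These traces are bounded uniformly in $u$. Therefore
$$\limsup_{h\to0}\Big\|\frac1T\int_0^TQ^u\,du\ f(P_1)\Big\|_2^2\le\frac{C_{\delta,\ell}}T .$$
Letting $T\to\infty$ and then $\delta\to0$, we get
$$\lim_{T\to\infty}\limsup_{h\to0}\|\langle K_\ell\rangle_{\theta_T}\Pi_{J'}\|_1=0 .$$
Together with (4.4), (4.6) and Step 2, this proves (b). ∎

## 5. Removing the memory term

Let $\psi(t)$ be a $C^1$ family of operators from a Hilbert space of dimension $O(h^{-n})$ into $H^2(\mathbb R^n)$. Put
$$\mathcal D=i\partial_t-h^{-1}P_1,\qquad F=\mathcal D\psi,\qquad \varphi(t)=-i\int_0^LU_2(s)A\psi(t-s)\,ds .$$
Write the integrand as $V_A(-s)\cdot U_1(s)\psi(t-s)$. The $s$-derivative of the second factor is $iU_1(s)F(t-s)$. Integration by parts and Lemma 3.1(b) give, for every vector $v$,
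$$\|\varphi(t)v\|\le Ch^\alpha\sup_{t-L\le t'\le t}\big(\|\psi(t')v\|+\|F(t')v\|\big).\tag{5.1}$$
The same bound holds with a smaller upper limit in place of $L$. Duhamel's formula also gives
$$\psi(t-hs)=e^{isP_1}\psi(t)+O(h|s|),\tag{5.2}$$
provided that $F=O(1)$ between the times $t$ and $t-hs$.

**Proposition 5.1.** Suppose that, uniformly for $t$ in some set, $\psi$ and $F$ are $O(1)$ on $[t-L,t]$, and
$$(1-\Pi_{J'})\psi(t)=O(h),\qquad F(t)=A^*\varphi(t)-hK_0\psi(t)+O(h^2).\tag{5.3}$$
Then there are time-independent operators $Y$ and $Z$ such that $\zeta=(1+Z)(\psi+Y\varphi)$ satisfies, uniformly on that set,
$$\zeta=\psi+o(1),\qquad(ih\partial_t-H_{\rm eff})\zeta=o_1(h^2).$$

*Proof.* Let $Y=-i\int_0^LU_1(-s)A^*U_2(s)\,ds$, so that $hK=hK_0-YA$. By Lemma 3.1 and (5.1),
$$\|Y\|+\|hK\|+\|\varphi(t)\|\le Ch^\alpha,\qquad\|Y\|_2+\|hK\|_2\le Ch^{1/2}.\tag{5.4}$$
Differentiating under the integrals gives
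$$
\begin{aligned}
h^{-1}(P_1Y-YP_2)&=A^*-U_1(-L)A^*U_2(L),\\
(i\partial_t-h^{-1}P_2)\varphi&=A\psi(t)-U_2(L)A\psi(t-L).
\end{aligned}
$$
Put $\psi^\sharp=\psi+Y\varphi$. In $\mathcal D\psi^\sharp$, the terms $A^*\varphi$ cancel, and the two boundary terms at $L$ are $O(h^\infty)$ by (4.2). Hence $\mathcal D\psi^\sharp=-hK\psi+O(h^2)$. By (5.4), $\|hKY\varphi\|_1\le Ch^{1+\alpha}$. So
$$\mathcal D\psi^\sharp=-hK\psi^\sharp+O_1(h^{1+\alpha}).$$

Next fix $T$. Let $\vartheta(t)=1_{t\ge0}\int_t^\infty\theta_T$ and $Z=ih\langle K\rangle_\vartheta$. Then
$$h^{-1}[P_1,Z]=h(\langle K\rangle_{\theta_T}-K),\qquad\|Z\|\le C_Th^\alpha,\qquad\|Z\|_1\le C_Th\log(1/h),$$
where the last bound is Proposition 4.2(a). Consequently
$$
\begin{aligned}
\mathcal D\zeta&=-h\langle K\rangle_{\theta_T}\psi^\sharp-Z\,hK\psi^\sharp+O_1(h^{1+\alpha})\\
&=-h\langle K\rangle_{\theta_T}\psi^\sharp+O_1\big(h^{1+\alpha}\log(1/h)\big).
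\end{aligned}
$$
The operators $\psi^\sharp$, $\Pi_{J'}\psi^\sharp$ and $\zeta$ differ by $O(h^\alpha)$. Using Proposition 4.2(a) once more, we obtain
$$\mathcal D\zeta+h\operatorname{Op}^+(\sigma)\zeta=-h\big(\langle K\rangle_{\theta_T}-\operatorname{Op}^+(\sigma)\big)\Pi_{J'}\psi^\sharp+o_1(h).$$
Now let $T=T(h)\to\infty$ slowly enough, and apply Proposition 4.2(b). ∎

## 6. Proof of Theorem 1(a)

Take $f_0\in C_c^\infty(\operatorname{int}J';[0,1])$ equal to $1$ on $J$. Define, as operators on $\operatorname{ran}\Pi_J$,
$$(\psi(t),\psi_2(t))=e^{-itH/h}f_0(H)\pi_1^*\Pi_J .$$
Since $(H\pi_1^*-\pi_1^*P_1)\Pi_J=O(h)$, the initial value is $(\Pi_J,0)+O(h)$. Hence $\psi(t)=S(t)\Pi_J+O(h)$ for all $t$. Both $\psi$ and $F=W\psi_2$ are uniformly bounded.

Let $f_1(\lambda)=\int e^{is\lambda}\check f_1(s)\,ds$ be smooth, supported in $J'$, and equal to $1$ on $\operatorname{supp}f_0$. By the spectral theorem and (5.2),
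$$\psi(t)=\int\check f_1(s)\psi(t-hs)\,ds=f_1(P_1)\psi(t)+O(h).\tag{6.1}$$

The second row of the equation is $(P_2-ih\partial_t)\psi_2=-hW^*\psi$. We have $f(ih\partial_t)\psi_2=\psi_2$. The definition of $e_s$ and Duhamel's formula therefore give
$$
\begin{aligned}
(1-g(P_2)^2)\psi_2(t)&=-h\int e_s(P_2)W^*\psi(t-hs)\,ds,\\
g(P_2)^2\psi_2(t)&=g(P_2)^2U_2(t)\psi_2(0)-i\,g(P_2)\int_0^tU_2(s)A\psi(t-s)\,ds .
\end{aligned}\tag{6.2}
$$
By the functional calculus, $\psi_2(0)$ is localized in a fixed ball modulo $O(h^\infty)$. So for $L$ large, (N2) gives $Wg(P_2)^2U_2(t)\psi_2(0)=O(h^\infty)$ when $t\ge L$.

Apply $W$ to (6.2) and use (4.2) and (5.2). Together with (6.1), this gives (5.3) uniformly for $t\ge L$.

For $0\le t\le L$, (6.2) and (5.1) give $F=O(h^\alpha)$. On this interval, both $\psi(t)$ and $e^{-itH_{\rm eff}/h}\Pi_J$ therefore equal $U_1(t)\Pi_J+o_1(1)$.

On $[L,\tau_0/h]$, apply Proposition 5.1 and Duhamel's formula for the contraction semigroup $e^{-itH_{\rm eff}/h}$. The accumulated error is $(\tau_0/h)\,o_1(h)=o_1(1)$. This proves Theorem 1(a). ∎

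We also record that the escaped part does not return. For unit vectors $u\in\operatorname{ran}\Pi_J$,
$$\|S(t)u\|\le\|S(t_0)u\|+Ch^\alpha\qquad(t\ge t_0\ge L).\tag{6.3}$$
Indeed, (6.2) and (5.1) give $\psi_2(t_0)=\psi_{\rm far}+O(h^\alpha)$, where
$$\psi_{\rm far}=-i\,g(P_2)\int_L^{t_0}U_2(s)A\psi(t_0-s)\,ds .$$
By Duhamel's formula and (4.2), for all $t\ge0$,
$$\|\pi_1e^{-itH/h}\pi_2^*\psi_{\rm far}\|\le\int_0^\infty\|WU_2(s)\psi_{\rm far}\|\,ds=O(h^\infty).$$
Unitarity now gives (6.3).

## 7. Proof of Theorem 1(b)

**Step 1: the Schur complement.** Put $\mathcal F(z)=hW\tilde R(z)W^*$. On $J'+i[-10h,10h]$,
$$\mathcal F(z)=i\int_0^Le^{isz/h}A^*U_2(s)A\,ds+h\int_{|s|\le1/h}e^{isz}\kappa(s)\,ds+O(h^\infty).\tag{7.1}$$
For real $z$ near $J'$, this follows by splitting $(P_2-z-i0)^{-1}$ with $g^2$ and $1-g^2$ and using (4.2). On discs of radius $20h$ centred on $J'$, the difference of the two sides is holomorphic and $O(h^{-M})$, by (N1). The two-constants theorem extends the estimate from the real diameter to the concentric disc of radius $10h$.

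Apply (5.1) to $\psi(t)=e^{-itz/h}u$. With (7.1), this gives
$$\|h\mathcal F(z)u\|\le Ch^\alpha\big(h\|u\|+\|(P_1-z)u\|\big).\tag{7.2}$$
So the Schur complement $P_1-z-h\mathcal F(z)$ of $\tilde H-z$ is invertible for $h\le|\operatorname{Im}z|\le10h$. Hence
$$(\tilde H-z)^{-1}=O(h^{-M})\qquad(\operatorname{Re}z\in J',\ h\le|\operatorname{Im}z|\le10h).\tag{7.3}$$

**Step 2: counting.** Let $\Lambda$ be the restriction of $P_1$ to $\operatorname{ran}\Pi_{J'}$. For $z$ within $10h$ of $J$, a second Schur complement eliminates $\operatorname{ran}(1-\Pi_{J'})$. It produces a holomorphic matrix
$$\mathcal T(z)=\Lambda-z-h\Pi_{J'}\mathcal F(z)\Pi_{J'}+O(h^2).$$
The zeros of $\det\mathcal T$ are the resonances, with multiplicity. We compare the winding numbers of $\det\mathcal T(z)$ and $\det(\Lambda-z)$ around $J+i[-h,h]$. If a vertical side meets a zero, we move it slightly outwards.

On the horizontal sides, (7.2) gives $\mathcal T(z)(\Lambda-z)^{-1}=1+O(h^\alpha)$. The two changes of argument there differ by $O(h^{\alpha-n})$.

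Let $z_0$ be the top of a vertical side. For $|z-z_0|\le6h$,
$$\mathcal T(z)(\Lambda-z_0)^{-1}=1+(z_0-z)(\Lambda-z_0)^{-1}+O(h^\alpha).$$
Weyl's law gives $\sum_{\lambda_j\in J'} h/|\lambda_j-z_0|=o(h^{-n})$. Therefore $|\det\mathcal T(z)/\det\mathcal T(z_0)|\le e^{o(h^{-n})}$ on this disc.

Apply Jensen's formula to the sum of this quotient and its Schwarz reflection across the vertical side. It shows that the real part of the quotient has $o(h^{-n})$ zeros on that side. So the argument changes there by $o(h^{-n})$. The same reasoning applies to $\det(\Lambda-z)$. Thus
$$m:=\#\mathcal Z_J=N+o(N).$$

**Step 3: the resonant subspace.** Let $\mathcal R$ be the sum of the generalized eigenspaces of $\tilde H$ for $\mathcal Z_J$, and let $B=\tilde H|_{\mathcal R}$.

For a suitable $C$, the numerical range of $B+C$ lies in a fixed sector $|\arg z|\le\theta_*<\pi/2$. Its trace is $O(m)$, so $\|B\|=O(m)$. By Cramer's rule, $\log\|(B-z)^{-1}\|\le h^{-n-1}$ at any fixed positive distance from $J$.

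We use the following maximum principle. Let $u$ be subharmonic on $[x_0-c,x_0+c]+i[-3h,3h]$. Suppose that $u\le u_0$ on the horizontal sides and $u\le u_0+h^{-M}$ everywhere. Then $u\le u_0+1$ on $\operatorname{Re}z=x_0$ for small $h$, because the vertical sides have harmonic measure $O(e^{-c'/h})$ there.

Take any compact interval $J''\subset\operatorname{int}J'$ with $J\subset\operatorname{int}J''$. For $j=1,3$, let $\mathcal G_j$ be the boundary of $J''+i[-jh,jh]$. By (7.3) and the maximum principle,
$$(z-B)^{-1}=O(h^{-M})\ \text{ on }\mathcal G_1\cup\mathcal G_3,\qquad\text{and hence}\qquad\|e^{-itB/h}\|\le h^{-M}e^{|t|}.$$

**Step 4: the first channel controls $\mathcal R$.** Put $\psi(t)=\pi_1e^{-itB/h}$, so that $F(t)=W\pi_2e^{-itB/h}$. The second row of $\tilde H$ gives
$$\pi_2(z-B)^{-1}=-h\tilde R(z)W^*\pi_1(z-B)^{-1}-\tilde R(z)\pi_2 .$$
The last term is holomorphic. Therefore
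$$\pi_2e^{-itB/h}=-\frac h{2\pi i}\oint_{\mathcal G_j}e^{-itz/h}\tilde R(z)W^*\pi_1(z-B)^{-1}\,dz .\tag{7.4}$$
Take $j=1$, apply $W$, and insert (7.1). We obtain
$$F(t)=A^*\varphi(t)-h\int_{|s|\le1/h}\kappa(s)\psi(t-hs)\,ds+O(h^\infty e^{|t|}).\tag{7.5}$$

For $v\in\mathcal R$, define the finite quantities
$$n_\psi=\sup_{t\in\mathbb R}e^{-2|t|}\|\psi(t)v\|,\qquad n_F=\sup_{t\in\mathbb R}e^{-2|t|}\|F(t)v\|.$$
By (7.5) and (5.1), $n_F\le Ch^\alpha(n_\psi+n_F)+O(h^\infty)\|v\|$. By Duhamel's formula, $n_\psi\le\|\pi_1v\|+n_F$. Hence
$$n_\psi+n_F\le2\|\pi_1v\|+O(h^\infty)\|v\|.\tag{7.6}$$

On $|\operatorname{Im}z|=3h$, the vector $\pi_1(z-B)^{-1}v$ is a Laplace transform of $\psi(t)v$, so its norm is at most $n_\psi/h$. By the maximum principle, its norm is at most $Cn_\psi/h+O(h^\infty)\|v\|$ on all of $\mathcal G_3$. Now (7.4) at $t=0$ and (7.6) give $\|\pi_2v\|\le h^{-M}\|\pi_1v\|+O(h^\infty)\|v\|$. After increasing $M$,
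$$\|v\|\le h^{-M}\|\pi_1v\|\qquad(v\in\mathcal R).$$

**Step 5: conclusion.** Give $\mathcal R$ the Hilbert norm $\|\pi_1v\|$. By Step 4, errors that were $O(h^\infty)$ remain so. By (7.6), $\psi$ and $F$ are $O(1)$ on bounded time intervals. Then (7.5) and (5.2) give the second condition in (5.3) at $t=0$.

Let $f_1\in C_c^\infty(\mathbb R)$ equal $1$ near $J$, and choose $J''$ inside the interior of $\{f_1=1\}$. As in Step 1,
$$\int_{|s|\le1/h}\check f_1(s)e^{isz}\,ds=1+O(h^\infty)\quad\text{on }\mathcal G_1 .$$
The argument of (6.1) therefore gives $(1-f_1(P_1))\psi(0)=O(h)$. In particular, the first condition in (5.3) holds at $t=0$.

In Proposition 5.1 we now have $\zeta(t)=\Theta e^{-itB/h}$, with $\Theta=\pi_1+o(1)$. Its conclusion at $t=0$ reads $\Theta B-H_{\rm eff}\Theta=o_1(h^2)$. We change the norm on $\mathcal R$ by a factor $1+o(1)$ to make $\Theta$ an isometry.

Since $f_1$ was arbitrary, for every $J''$ as in Step 3 we have
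$$(1-\Pi_{J''})\Theta=o(1).\tag{7.7}$$
With Step 2, this gives $\|\Pi_{J''}-\Theta\Theta^*\|_2^2=\operatorname{vol}(\Omega_{J''}\setminus\Omega_J)+o(1)$. Letting $J''$ shrink to $J$ completes the proof. ∎

## 8. Proofs of Theorems 2–4

### Proof of Theorem 2

(a) Partition $J$ into intervals $J_i$, with spectral projections $\Pi_i$ of rank $N_i$. By Theorem 1(a), (2.1) and Duhamel's formula,
$$S(\tau/h)\Pi_J=\bigoplus_ie^{\mathsf M_i}+o_1(1),\qquad \mathsf M_i=-i\tau h^{-2}\,\Pi_iH_{\rm eff}\Pi_i,$$
where $\mathsf M_i$ acts on $\operatorname{ran}\Pi_i$. The error is bounded in operator norm, so it also tends to zero in $\|\cdot\|_2$. We have $\mathsf M_i+\mathsf M_i^*=-\tau\Pi_i\operatorname{Op}^+(k)\Pi_i$, and
$$N_i\exp\Big(\frac{\operatorname{tr}(\mathsf M_i+\mathsf M_i^*)}{N_i}\Big)\le\operatorname{tr}\big(e^{\mathsf M_i^*}e^{\mathsf M_i}\big)\le\operatorname{tr}e^{\mathsf M_i+\mathsf M_i^*}.$$
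The first inequality is the arithmetic–geometric mean inequality. The second is [Bh, Theorem IX.3.1]. Pass to the limit using (2.1) and (2.2). For the lower bound, then refine the partition.

(b) In an orthonormal basis in which $B$ is triangular, the numbers $\gamma(z)$ are the diagonal entries of
$$-2h^{-2}\operatorname{Im}B=\Theta^*\operatorname{Op}^+(k)\Theta+o_1(1).$$
For convex $G$, Jensen's inequality gives $\sum G(\gamma(z))\le\operatorname{tr}G(-2h^{-2}\operatorname{Im}B)$. We may assume $G(0)=0$. Approximating $k$ in $L^1$ by bounded functions, we see that
$$\Theta\Theta^*\operatorname{Op}^+(k)\Theta\Theta^*=\operatorname{Op}^+(k1_{\Omega_J})+o_1(1).$$
So (2.2) gives the convex bound. The choices $G(x)=\pm x$ give the sum rule. ∎

### Proof of Theorem 3

Given $\delta>0$, choose a smooth function $s_0$ with $\operatorname{Im}s_0\ge0$ and $\|\sigma-s_0(\mathcal I)\|_{L^1(\mathcal K)}\le\delta$. Let $0\le\chi_\epsilon\le1$ equal $1$ on $\mathcal C$, be supported within distance $\epsilon$ of $\mathcal C$, and have derivatives of order $j$ bounded by $C_j\epsilon^{-j}$. Put
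$$a_\tau=\chi_\epsilon(\mathcal I)\,e^{i\tau s_0(\mathcal I)}\in C_c^\infty(O).$$
Take $\epsilon$ to be so small a positive power of $h$ that $h\epsilon^{-M}\to0$. Then $a_\tau\to1_{\mathcal K}e^{i\tau s_0(\mathcal I)}$ boundedly and in $L^1$, uniformly for $\tau\le\tau_0$.

By regularity, $H_{p_1}a_\tau=O(h^\infty)$. The same holds for its derivatives, by interpolation. The Weyl calculus therefore gives
$$[P_1,\operatorname{Op}(a_\tau)]=O_1(h^3\epsilon^{-M})=o_1(h^2).\tag{8.1}$$
Together with (2.1), this yields
$$\big\|(ih\partial_t-H_{\rm eff})\operatorname{Op}(a_{ht})U_1(t)\big\|_1\le h^2(\delta+o(1)).$$
By Duhamel's formula and Theorem 1(a),
$$\|S(t)\operatorname{Op}^+(1_{\mathcal K})-\operatorname{Op}(a_{ht})U_1(t)\|_1\le\tau_0\delta+o(1).$$
By (8.1), the operators $\operatorname{Op}(a_{ht})$ and $U_1(t)$ commute up to $o_1(1)$. Also $|e^{i\tau\sigma}-e^{i\tau s_0}|\le\tau|\sigma-s_0|$. Letting $\delta\to0$ proves the first assertion. The second follows from (2.1), first for bounded $\varrho$ and then by density. ∎

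### Proof of Theorem 4

We first show that, for every interval $J''\subset J'$,
$$\Pi_{J''}\operatorname{Op}^+(\sigma)=\sum_{\lambda_j\in J''}\sigma_j|u_j\rangle\langle u_j|+o_1(1).\tag{8.2}$$
Taking the diagonal is a contraction for the trace norm. So it suffices to approximate the left side by diagonal operators.

In case (i), approximate $\sigma$ by a smooth function of $p_1$ and use the functional calculus. In case (ii), approximate it on $\Omega_{J''}$ by a compactly supported smooth first integral $s_0$. Then $\|[P_1,\operatorname{Op}(s_0)]\|_2=O(h^3)$. By the gap condition, the off-diagonal part of $\Pi_{J''}\operatorname{Op}(s_0)\Pi_{J''}$ is $O(h)$ in $\|\cdot\|_2$. With (2.1), this proves (8.2).

**Amplitudes.** Let $\zeta$ be the family from Section 6 and Proposition 5.1. By (8.2), the functions $y_j(t)=\langle\zeta(t)u_j,u_j\rangle$ satisfy
$$\frac1N\sum_{\lambda_j\in J}|(ih\partial_t-\mu_j)y_j(t)|=o(h^2)$$
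uniformly for $t\ge L$. We have $\operatorname{Im}\mu_j\le0$ and $\sum_j|\sigma_j|=O(N)$. Also $S(t)\Pi_J=U_1(t)\Pi_J+o(1)$ for $t\le L$. Integrating these scalar equations proves the assertion for $t\le\tau_0/h$.

For $t\ge\tau_0/h$, (6.3) bounds $|\langle S(t)u_j,u_j\rangle|$ by $\|S(\tau_0/h)u_j\|+o(1)$, while $|e^{-it\mu_j/h}|$ is non-increasing. By Theorem 2(a) and the result at $t=\tau_0/h$, both suprema have mean at most $(\mathbb Ee^{-\tau_0k})^{1/2}+o(1)$. If $k>0$ almost everywhere, let $\tau_0\to\infty$.

**Resonances.** We need a stability lemma for non-normal matrices.

**Lemma 8.1.** Let $B_0=\operatorname{diag}(\mu_1,\dots,\mu_m)$ with $\operatorname{Im}\mu_j\le0$. Let $B_1$ have eigenvalues $z_1,\dots,z_m$, and suppose that $\epsilon:=\operatorname{tr}|B_1-B_0|=o(m)$. Assume one of the following.

(1) $\operatorname{Im}\mu_j$ is independent of $j$.

(2) There are real numbers $x_j$, separated by a fixed $c>0$, with $\sum|\mu_j-x_j|=O(m)$.

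Then, after relabelling, $z_j=\mu_j+o(1)$ uniformly for all but $o(m)$ indices.

*Proof.* Put $z_j^*=\operatorname{Re}z_j-i|\operatorname{Im}z_j|$ and
$$\Delta(z)=\sum_j(z-z_j^*)^{-1}-\sum_j(z-\mu_j)^{-1}.$$
We claim that
$$\sum_j|z_j-z_j^*|+\int_{\mathbb R}|\Delta(x+i)|\,dx\le C\epsilon .\tag{8.3}$$

Let $D=(\operatorname{Im}B_1)_+$ and $B_2=B_1-2iD$, so that $\operatorname{Im}B_2\le0$. Triangularization gives $\sum(\operatorname{Im}z_j)_+\le\operatorname{tr}D\le\epsilon$. This bounds the first term in (8.3).

For $\operatorname{Im}z>0$, the matrix $Q=D^{1/2}(B_1-iD-z)^{-1}D^{1/2}$ has $\operatorname{Im}Q\ge0$. Hence
$$\Big|\frac{\det(B_1-z)}{\det(B_2-z)}\Big|=\Big|\frac{\det(1+iQ)}{\det(1-iQ)}\Big|\le1 .$$
The rational function $s(z)=\prod(z_j^*-z)/\det(B_2-z)$ has the same modulus as this quotient on $\mathbb R$. It has no zeros or poles in the upper half-plane. So $u=-\log|s|$ is harmonic and non-negative there.

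The expansion of $s$ at infinity gives $\int u(x+i)\,dx=\pi\lim_{y\to\infty}y\,u(iy)\le2\pi\epsilon$. Harnack's inequality gives $|s'/s|=|\nabla u|\le u$ on $\operatorname{Im}z=1$. Moreover,
$$\Delta=s'/s+\operatorname{tr}\big((z-B_2)^{-1}-(z-B_0)^{-1}\big).$$
Any matrix $B'$ with $\operatorname{Im}B'\le0$ satisfies $\int\|(x+i-B')^{-1}v\|^2dx\le\pi\|v\|^2$, by Plancherel's theorem. So does the adjoint resolvent. The resolvent identity and the singular value decomposition of $B_2-B_0$ therefore bound the $L^1$ norm of the trace term by $\pi\operatorname{tr}|B_2-B_0|\le3\pi\epsilon$. This proves (8.3).

To obtain a matching, let $\nu$ be the difference of two counting measures of mass $m$, and let $\square$ be a fixed small interval or square. Suppose that $\|1_\square*\nu\|_{L^1}=o(m)$. Then some translate of the grid with cell $\square$ satisfies $\sum_{\rm cells}|\nu({\rm cell})|=o(m)$, and we can match points within each cell. It suffices to prove this bound for every $\square$, since the cell can then shrink slowly.

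*Case (1).* Subtract a constant so that $B_0$ is self-adjoint. Then $\sum|\operatorname{Im}z_j|\le\epsilon$. Put $\nu=\sum\delta_{\operatorname{Re}z_j}-\sum\delta_{\mu_j}$ and $p(x)=(1+x^2)^{-1}$. Taking imaginary parts in (8.3) gives $\|p*\nu\|_{L^1}\le C\epsilon$. Since $\hat p$ has no zeros, $1_\square$ is an $L^1$ limit of convolutions $q*p$ with $q\in L^1$. Thus $\|1_\square*\nu\|_{L^1}=o(m)$.

*Case (2).* Put $\nu=\sum\delta_{z_j^*}-\sum\delta_{\mu_j}$, and fix a large $R$. The windows $|x-x_j|\le1$ have bounded overlap. So all but $O(m/R)+o(m)$ indices $j$ satisfy $|\mu_j-x_j|\le R$ and
$$\int_{|x-x_j|\le1}\sum_l|\operatorname{Im}(x+i-\mu_l)^{-1}|\,dx\le R,\qquad\int_{|x-x_j|\le1}|\Delta(x+i)|\,dx=o(1).$$
Call these indices good.

Take any sequence of good indices, and translate $x_j$ to $0$. The sums $\sum_l|i-\mu_l|^{-2}$ and $\sum_l|i-z_l^*|^{-2}$ are then bounded. Along a subsequence, both point configurations converge locally, and $\Delta'$ converges to a meromorphic function on $\mathbb C$. This function vanishes on a segment, so it vanishes identically. The two limit configurations therefore coincide, with multiplicities.

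It follows that $\int_{\mu_j+\square}|1_\square*\nu|=o(1)$, uniformly over good $j$. So the negative part of $1_\square*\nu$ has integral $O(m/R)+o(m)$. Its total integral is zero. Letting $R\to\infty$ completes the proof. ∎

To apply the lemma, take $J''$ slightly larger than $J$. Put $\Theta_1=\Pi_{J''}\Theta$ and $B_0=\operatorname{diag}(\mu_j)_{\lambda_j\in J''}$. By (7.7), (8.2) and Theorem 1(b),
$$\Theta_1^*\Theta_1=1+o(1),\qquad\Theta_1B-B_0\Theta_1=o_1(h^2).$$
Define
$$B_1=B_0+(\Theta_1B-B_0\Theta_1)(\Theta_1^*\Theta_1)^{-1}\Theta_1^* .$$
Then $B_1=B_0+o_1(h^2)$ and $B_1\Theta_1=\Theta_1B$. So the eigenvalues of $B_1$ include $\mathcal Z_J$, with multiplicity.

In case (ii), apply Lemma 8.1(2) to $h^{-2}B_0$ and $h^{-2}B_1$, with $x_j=h^{-2}\lambda_j$. Then let $J''$ shrink to $J$, using $\#\mathcal Z_J=N+o(N)$.

In case (i), approximate $\sigma$ in $L^1(\Omega_J)$ by a step function of $p_1$, equal to $c_i$ on a subinterval $J_i$, with $\operatorname{Im}c_i\ge0$. Carry out the construction on each $J_i$, replacing $B_0$ by $\operatorname{diag}(\lambda_j-h^2c_i)$. Summed over $i$, the trace norm errors are at most $\eta h^2N$ for small $h$, where $\eta$ is as small as we like. The same holds for the sum of the changes $|\mu_j-(\lambda_j-h^2c_i)|$.

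For fixed tolerance $\delta$ and any $\eta'>0$, the proof of Lemma 8.1(1) leaves at most $\eta'm+C_{\delta,\eta'}\epsilon$ indices unmatched. These bounds add over $i$. By the counting in Theorem 1(b), only $o(N)$ resonances lie over the endpoints of the $J_i$. Let $\eta$, then $\eta'$, then $\delta$ tend to zero. ∎

## 9. Proof of Theorem 5

Fix a large ball containing $\Gamma$, and a countable base of balls for the complement of $\Gamma$ in it. For each ball $O$ of the base, choose a countable $C^1$-dense subset of $C_c^\infty(O)$. Let the $q_i$ be small non-zero multiples of all these functions.

If the multiples decrease fast enough, then $\sum\omega_iq_i$ is small in $C^\infty$, flat on $\Gamma$, and bounded by $|d|/2$. Thus $\Gamma$, $\Sigma^\circ$, $k$, (A1) and (A3) are unchanged. Assumption (A2) is stable under such perturbations.

We show that the set of pairs $(\rho,\omega)$ violating (A4) is null. Fubini's theorem then gives the result.

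**Discarding null sets.** We discard periodic $\rho$. We also discard those $\rho$ whose trajectory meets $\Sigma^\circ$ at a point whose $p_2$-trajectory passes through $\{\xi=0\}$. For each $\omega$, these $\rho$ lie in countably many smooth images of manifolds of dimension $n+1<2n$.

Suppose that a remaining $\rho$ has two excursions $(t,s)$ and $(t',s')$ with $t\ne t'$ and the same outcome. Let $\mathsf c$ and $\mathsf c'$ be the two $p_2$-arcs. They differ, because $\rho$ is not periodic. Assume first that $\mathsf c'$ is not the time reversal of $\mathsf c$.

**A point visited only once.** The projections of the two arcs to $\mathbb R^n$ are immersed curves. Two phase points over the same $x$, with equal energy and parallel momenta, are equal or are time reversals of each other.

If the full $p_2$-trajectories are neither equal nor reversed, their projected arcs thus have no tangential intersection, and so they meet only finitely often. A single trajectory likewise has finitely many self-intersections on a bounded time interval, since it is not periodic and avoids $\xi=0$. If the two trajectories agree up to time reversal, the arcs occupy different time intervals on one of them.

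In all cases, near an endpoint of one arc, say $\mathsf c$, there is a point $x(u_0)\notin\Gamma$ that the two projected arcs together visit exactly once. Choose a ball $O$ of the base around it that meets them only in a short embedded piece of $\mathsf c$.

**Varying the potential.** A perturbation $q\in C_c^\infty(O)$ leaves $\mathsf c'$ unchanged. At fixed $s$, it moves the endpoint of $\mathsf c$ with velocity
$$\int_0^s D\phi_2^{s-u}\,\big(0,-\nabla q(x(u))\big)\,du .$$
Choose $q$ vanishing on the curve, with $\nabla q(x(u))$ approximating $\delta(u-u_0)\mathbf n$ for a unit normal $\mathbf n$. The vector $(0,\mathbf n)$ is not parallel to $H_{p_2}$, because $\xi\ne0$. So the velocity is not parallel to $H_{p_2}$ either. By density, the same holds for some $q_i$.

Adjust $s$ by the implicit function theorem so that the endpoint stays on $\Sigma$. As $\omega_i$ varies, the endpoint then moves with a non-zero velocity tangent to $\Sigma$. Since $H_{p_1}$ is transverse to $\Sigma$, the outcome of $(t,s)$ has non-zero derivative in $\omega_i$. The outcome of $(t',s')$ does not move.

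If $\mathsf c'$ is the time reversal of $\mathsf c$, then the endpoint of $\mathsf c$ equals the time reversal of $\phi_1^{t'}\rho$, which does not depend on $\omega$. The same variation, applied to $\mathsf c$ alone, shows that this equation has non-zero derivative in some $\omega_i$.

**Conclusion.** Every remaining violation therefore solves an equation with non-zero derivative in some $\omega_i$. Fix $i$, $\rho$ and the other coordinates of $\omega$. There are countably many possible pairs $(t,t')$, and for each of them such solutions $(\omega_i,s,s')$ are isolated. So only countably many values of $\omega_i$ occur. These solution sets are $\sigma$-compact in all the variables, so their projections to $(\rho,\omega)$ are measurable. By Fubini's theorem they are null. ∎

## References

[AFH] M. Assal, S. Fujiié, K. Higuchi, *Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories*, IMRN 2024, 6879–6905.

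[Bh] R. Bhatia, *Matrix Analysis*, Springer, 1997.

[BM1] P. Briet, A. Martinez, *Estimates on the molecular dynamics for the predissociation process*, J. Spectr. Theory 7 (2017).

[BM2] P. Briet, A. Martinez, *Molecular dynamics at an energy-level crossing*, arXiv:1812.08724.

[Da] E. B. Davies, *Markovian master equations*, Comm. Math. Phys. 39 (1974).

[DS] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge, 1999.

[FLR] C. Fermanian Kammerer, C. Lasser, D. Robert, *Propagation of wave packets for systems presenting codimension 1 crossings*, arXiv:2001.07484; see also arXiv:2305.17053.

[FMW1] S. Fujiié, A. Martinez, T. Watanabe, *Molecular predissociation resonances near an energy-level crossing I*, J. Differential Equations 260 (2016); *II*, arXiv:1607.00778.

[FMW2] S. Fujiié, A. Martinez, T. Watanabe, *Widths of resonances above an energy-level crossing*, arXiv:1904.12511.

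[GM] A. Grigis, A. Martinez, *Resonance widths for the molecular predissociation*, Anal. PDE 7 (2014).

[Ha] G. Hagedorn, *Molecular propagation through electron energy level crossings*, Mem. Amer. Math. Soc. 111 (1994).

[HLT] K. Higuchi, V. Louatron, K. Taira, *A microlocal Cauchy problem through a crossing point of Hamiltonian flows*, arXiv:2504.13693.

[HMR] B. Helffer, A. Martinez, D. Robert, *Ergodicité et limite semi-classique*, Comm. Math. Phys. 109 (1987).

[Hv] J. N. Harvey, *Understanding the kinetics of spin-forbidden chemical reactions*, Phys. Chem. Chem. Phys. 9 (2007).

[Kl] M. Klein, *On the mathematical theory of predissociation*, Ann. Physics 178 (1987).

[LL] J. C. Lorquet, B. Leyh-Nihant, *Nonadiabatic unimolecular reactions. 1. A statistical formulation for the rate constants*, J. Phys. Chem. 92 (1988).

[Ma] A. Martinez, *Resonance free domains for non globally analytic potentials*, Ann. Henri Poincaré 3 (2002).

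[MS] A. Martinez, V. Sordoni, *Widths of highly excited resonances in multidimensional molecular predissociation*, arXiv:1806.07142.

[NSZ] S. Nakamura, P. Stefanov, M. Zworski, *Resonance expansions of propagators in the presence of potential barriers*, J. Funct. Anal. 205 (2003).

[Pö] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. 35 (1982).

[Sj] J. Sjöstrand, *Asymptotic distribution of eigenfrequencies for damped wave equations*, Publ. RIMS 36 (2000).

[SZ] J. Sjöstrand, M. Zworski, *Fractal upper bounds on the density of semiclassical resonances*, Duke Math. J. 137 (2007).

[TaZ] S.-H. Tang, M. Zworski, *From quasimodes to resonances*, Math. Res. Lett. 5 (1998).

[ToZ] J. Toth, S. Zelditch, *Quantum ergodic restriction theorems: manifolds without boundary*, Geom. Funct. Anal. 23 (2013).

[Zw] M. Zworski, *Semiclassical Analysis*, Amer. Math. Soc., 2012.
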